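\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{convention}{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n_+}
\newcommand{\pa}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hbar}{\overline{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvg}{div}

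\begin{document}

\title{A short proof of convergence for a Yamabe-type flow
on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Almaraz's theorem on the convergence of a conformal
flow of scalar-flat metrics to a metric with constant boundary mean curvature.
It covers all dimensions and all initial energies. The multi-bubble analysis is
replaced by an induction on the energy, and the test function for a single
bubble comes from one second variation on the Euclidean ball.
\end{abstract}

\tableofcontents

%=====================================================================
\section{Introduction}\label{sec:intro}

Hamilton's Yamabe flow deforms a metric on a closed manifold, inside its
conformal class, towards constant scalar curvature. After the results of
\cite{chow,ye,schwetlick-struwe}, its convergence for arbitrary initial data was
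obtained by S.~Brendle \cite{brendle05,brendle07} with the help of the positive
mass theorem.

This paper concerns the corresponding flow for J.~Escobar's problem
\cite{escobar}, which asks for a conformal scalar-flat metric whose boundary has
constant mean curvature. Throughout, $(M^n,g_0)$ is compact and connected, has
non-empty boundary, and has dimension $n\geq3$. We write $R_g$ for the scalar
curvature and $H_g$ for the trace of the second fundamental form of $\pa M$, so
that $H=n-1$ for the unit ball. Escobar's invariant is
$$
Q(M,\pa M)=\inf_{g\in[g_0]}
\frac{\int_MR_g\,dv_g+2\int_{\pa M}H_g\,d\sigma_g}
{\big(\int_{\pa M}d\sigma_g\big)^{\frac{n-2}{n-1}}}\,.
$$
The flow, due to Brendle \cite{brendle02}, is the family $g(t)\in[g_0]$ given by
\begin{equation}\label{eq:flow}
\begin{cases}
R_{g(t)}=0&\text{in }M,\\
\pa_tg(t)=-2\big(H_{g(t)}-\Hbar_{g(t)}\big)g(t)&\text{on }\pa M,
\end{cases}
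\end{equation}
where $\Hbar_g$ is the mean value of $H_g$ over $(\pa M,g)$. In \cite{brendle02}
convergence is proved when $Q(M,\pa M)\leq0$, and for a class of locally
conformally flat manifolds with umbilic boundary. The general positive case was
treated by S.~Almaraz \cite{almaraz}. His result involves the following mass.

\begin{definition}\label{def:mass}
Suppose that a manifold with non-compact boundary has coordinates
$y\in\Rn=\{y_n\geq0\}$ near infinity in which
$\pa^j(g_{ab}-\delta_{ab})=O(|y|^{-\tau-j})$ for $j=0,1,2$ and some
$\tau>\frac{n-2}2$, and that $R_g$ and $H_g$ are integrable. Its \emph{mass} is
$m(g)=\lim_{R\to\infty}\cM_R(g)$, where
$$
\cM_R(g)=\int_{\{|y|=R\}\cap\Rn}(g_{ab,b}-g_{bb,a})\frac{y_a}{|y|}
+\int_{\{|y|=R\}\cap\pa\Rn}g_{ni}\frac{y_i}{|y|}\,,
$$
with summation over $a,b\leq n$ and $i\leq n-1$. By \cite{abl}, the limit exists
and is the same for all such coordinates.
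\end{definition}

Let $d=\big[\frac{n-2}2\big]$. Let $\cZ$ be the set of points $x_0\in\pa M$ at
which the Weyl tensor and the trace-free second fundamental form satisfy
$$
|W_{g_0}(x)|=o\big(d_{g_0}(x,x_0)^{d-2}\big),\qquad
|\pi_{g_0}(x)|=o\big(d_{g_0}(x,x_0)^{d-1}\big)\qquad\text{as }x\to x_0.
$$
For $g\in[g_0]$, let $G$ be the Green function of the conformal Laplacian of
$g$, with the conformal boundary condition and pole $x_0\in\pa M$. The metric
$\bar g_{x_0}=G^{\frac4{n-2}}g$ on $M\setminus\{x_0\}$ has $R=0$ and $H=0$, and
up to a constant factor it does not depend on $g$. It has a mass when
$x_0\in\cZ$. We give a new proof of the main theorem of \cite{almaraz}.

\begin{theorem}[Almaraz]\label{thm:main}
Assume that $Q(M,\pa M)>0$ and that $m(\bar g_{x_0})>0$ for every $x_0\in\cZ$.
Then the solution of \eqref{eq:flow} issuing from any scalar-flat metric in
$[g_0]$ is defined for all $t\geq0$, and it converges smoothly to a scalar-flat
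metric whose boundary has constant mean curvature.
\end{theorem}

The hypothesis on the mass is empty if $\cZ=\emptyset$. By the positive mass
theorem of \cite{abl}, it also holds if $n\leq7$ or $M$ is spin, unless $M$ is
conformally a ball.

As in \cite{brendle05,almaraz}, convergence is deduced from a one-sided
\L ojasiewicz inequality for Palais--Smale sequences. The proofs of such
inequalities known to us follow the scheme of \cite{brendle05}; see
\cite{almaraz,almaraz-sun} and, for related problems, the recent papers
\cite{gong-lee-wei,jin-xiong-zhou,chen-ma}. One decomposes the sequence into a
weak limit and several bubbles, adjusts all the parameters simultaneously, proves
coercivity around the whole configuration, and estimates each interaction. Our
proof differs in two places.

First, we never form a multi-bubble configuration. We regard the conformal factor
as the potential of a non-negative density on $\pa M$, and cut the density into
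two pieces whose interaction $I$ is nearly minimal. The energy then lies below
the sum of the energies of the pieces by a fixed multiple of $I$, while the error
in the equation, suitably measured, grows only by $O(I)$ (Lemma~\ref{lem:cut}).
The error enters the inequality with an exponent larger than one, so the
inequality passes from the pieces to their sum. By induction, only a convergent
sequence and a single bubble have to be considered. The decomposition theorem of
\cite{almaraz-ps} and the interaction estimates are not needed.

Second, since the test function no longer interacts with anything, $H^1$ bounds
for its correction term suffice, and we need it only along a subsequence. We can
therefore work on the flat ball and use the Green function at one limit point
only. This removes the conformal Fermi coordinates, the linearized Weyl tensor,
the pointwise estimates for the correction term, the expansion of the Green
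function at general points, and the continuity of the mass.

Several ingredients come from earlier work. Gluing a bubble to the Green function
is R.~Schoen's idea \cite{schoen}. Correcting the bubble by a vector field, and
bounding the gain annulus by annulus, are due to Brendle \cite{brendle07}; see
\cite{brendle-chen,chen,almaraz} for manifolds with boundary. In particular, our
formula \eqref{eq:TT} is an invariant form of a computation of S.~Chen
\cite{chen}. L.~Gong, S.~Lee and J.~Wei \cite{gong-lee-wei} used diffeomorphism
invariance to shorten the analogous computation for the $Q$-curvature. H.~Chen
and L.~Ma \cite{chen-ma} used potentials of non-negative sources within the
multi-bubble scheme. The alternative between splitting and compactness goes back
to P.-L.~Lions \cite{lions}. No result of \cite{almaraz} is used, and no test
function estimate is quoted.

Section~\ref{sec:prelim} lists the results that we quote and proves long-time
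existence. The test function is built in Section~\ref{sec:test}. The
\L ojasiewicz inequality is proved in Section~\ref{sec:blowup}, and
Theorem~\ref{thm:main} in Section~\ref{sec:main}.

%=====================================================================
\section{Preliminaries and long-time existence}\label{sec:prelim}

\begin{convention}
The hypotheses of Theorem~\ref{thm:main} are in force from now on. By
\cite[Proposition~1.4]{escobar} we may choose $g_0$ in its conformal class so
that $R_{g_0}=0$ and $H_{g_0}>0$. The letters $c,C$ denote positive constants
which may change from line to line.
\end{convention}

\begin{notation}
We set
$$
p=\frac n{n-2},\qquad q=p+1,\qquad q'=\frac qp=\frac{2(n-1)}n,\qquad
a_n=\frac{4(n-1)}{n-2}\,.
$$
The outward unit normal is $N$, and $|\cdot|_s$ is the norm of $L^s(\pa M)$. For
a metric $g$, let
$$
\langle u,v\rangle_g=\int_M\big(a_n\,g(du,dv)+R_guv\big)dv_g
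+2\int_{\pa M}H_guv\,d\sigma_g\,.
$$
For $g=g_0$ we omit the subscript. The associated norm $\|\cdot\|$ is equivalent
to that of $H^1(M)$, and $\|u\|^2\geq Q(M,\pa M)|u|_q^2$.

We denote by $g_e$ the Euclidean metric, by $B\subset\R^n$ the closed unit ball
centered at $(0,\dots,0,1)$, and by $\omega$ the area of $\pa B$. We put
$Q_B=2(n-1)\omega^{\frac1{n-1}}$ and $B^+_\rho=\{x\in\Rn:|x|<\rho\}$. Finally,
$\chi:\R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$, and $\chi_\rho(x)=\chi(|x|/\rho)$.
\end{notation}

We identify harmonic functions with their traces, and for such functions we set
$Pu=a_n\pa_Nu+2H_{g_0}u$. The inverse $K:L^{q'}(\pa M)\to H^1(M)$ of $P$ is
defined by $\langle Kf,\phi\rangle=\int_{\pa M}f\phi$ for all $\phi\in H^1(M)$.
The standard sup bound and weak Harnack inequality for this linear Robin problem
give
\begin{equation}\label{eq:K}
\sup_M|Kf|\leq C|f|_n,\qquad\text{and}\qquad
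\inf_MKf\geq c|f|_1\quad\text{if }f\geq0.
\end{equation}
The same holds for the inverse of $P+\lambda$, for any constant $\lambda>0$.

Besides linear elliptic theory and the invariance of the mass, we quote the
following four results.

\begin{itemize}
\item[(F1)] (\cite{brendle02}; see p.~642 for the second part.) The flow has a
unique smooth solution $g(t)=u(t)^{\frac4{n-2}}g_0$ on a maximal interval
$[0,T)$, $0<T\leq\infty$. If $c\leq u\leq C$ on $M\times[0,T)$, then all
derivatives of $u$ are bounded there, and hence $T=\infty$.

\item[(F2)] Non-negative weak solutions of $Pu=u^p$ are smooth \cite{cherrier},
and so are those of $\Delta U=0$ in $\Rn$, $-a_n\pa_nU=U^p$ on $\pa\Rn$. By
\cite{li-zhu}, the non-zero solutions of the latter problem are the functions
$\kappa U_\zeta$, where $\kappa=(2(n-1))^{\frac{n-2}2}$ and
$$
U_\zeta(x)=(2\e)^{\frac{n-2}2}|x-\zeta|^{2-n},\qquad
\zeta\in\R^n,\quad\e=-\zeta_n>0.
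$$

\item[(F3)] (Korn's inequality \cite{dain}.) Let
$(\cL V)_{ab}=\pa_aV_b+\pa_bV_a-\frac2n(\dvg V)\delta_{ab}$. On a bounded
Lipschitz domain of $\R^n$, $n\geq3$, we have
$\|V\|_{H^1}\leq C\|\cL V\|_{L^2}+C\|V\|_{L^2}$, and the kernel of $\cL$ consists
of polynomial vector fields.

\item[(F4)] (\L ojasiewicz; see \cite[p.~538]{simon}.) If $j$ is real analytic
near a critical point $0\in\R^k$, then there is $\gamma>0$ such that
$|j(z)-j(0)|\leq C|\nabla j(z)|^{1+\gamma}$ near $0$.
\end{itemize}

The flow preserves the area of $\pa M$, so after rescaling $|u(t)|_q=1$. We have
$Pu=2H_{g(t)}u^p$. Put
$$
r(t)=2\Hbar_{g(t)}=\|u(t)\|^2,\qquad
\Theta(t)=\Big(\int_{\pa M}(H_{g(t)}-\Hbar_{g(t)})^2d\sigma_{g(t)}\Big)^{\frac12}.
$$
On $\pa M$ the flow reads $\pa_tu=-\frac{n-2}2(H-\Hbar)u$, which gives
\begin{equation}\label{eq:u}
\pa_t(u^p)=\frac n4\big(ru^p-Pu\big),\qquad r'=-2(n-2)\Theta^2.
\end{equation}
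Thus $r(t)$ decreases to a limit $r_\infty\geq Q(M,\pa M)>0$.

\begin{proposition}\label{prop:long}
We have $T=\infty$ and $\pa_tu\leq Cu$ on $\pa M\times[0,\infty)$. If $u$ is
bounded on $\pa M\times[0,\infty)$, then $u\geq c$ and all derivatives of $u$ are
bounded.
\end{proposition}

\begin{proof}
Extend $H$ to a $g(t)$-harmonic function. Differentiating $Pu=2Hu^p$ gives
$\pa_tH=-(n-1)\pa_NH+H(H-\Hbar)$, with $N$ the normal of $g(t)$. The right side
is positive at a negative minimum of $H$. Hence $H\geq-C$ and $\pa_tu\leq Cu$ on
$[0,T)$.

Suppose that $u$ is bounded on $\pa M\times[0,T)$, which is therefore automatic
if $T<\infty$. Then $u$ is bounded on $M\times[0,T)$, and $(P+\lambda)u\geq u$
for a large constant $\lambda$. By \eqref{eq:K},
$\inf_Mu\geq c|u|_1\geq c|u|_q^q=c$. Now apply (F1).
\end{proof}

%=====================================================================
\section{The test function}\label{sec:test}

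For a metric $g$ and a function $u$ on $M$, or on $B$, we consider the deficit
$$
\cF(g,u)=\langle u,u\rangle_g-Q_B\Big(\int|u|^q\,d\sigma_g\Big)^{\frac2q},
\qquad \cF(g)=\cF(g,1).
$$
It satisfies $\cF(f^{\frac4{n-2}}g,u)=\cF(g,fu)$ for $f>0$. Our aim is to perturb
a concentrated bubble so that its deficit becomes negative.

\subsection{Coordinates and the second variation on the ball}

A vector field on a part of $\Rn$, or on $B$, is called \emph{tangent} if it is
tangent to $\pa\Rn$, or to $\pa B$. For $1\leq i\leq d$, consider the trace-free
symmetric matrices whose entries are homogeneous polynomials of degree $i$. In
this finite-dimensional space, fix a norm and any complement $\cN_i$ of
$$
\{\cL V:\ V\text{ is tangent, polynomial and homogeneous of degree }i+1\}.
$$
If $n=3$, then $d=0$ and all sums over $i$ below are empty.

\begin{lemma}\label{lem:chart}
There is $\rho_0>0$ with the following property. Each $x_0\in\pa M$ is the center
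of a chart $\psi:B^+_{3\rho_0}\to M$ in which some metric
$g=f^{\frac4{n-2}}g_0$, with $f(x_0)=1$, has the form
$$
\psi^*g=e^h,\qquad\tr h=0,\qquad h=\cH+O(|x|^{d+1}),\qquad
\cH=\sum_{i=1}^d\cH_i,\quad\cH_i\in\cN_i.
$$
All $C^k$ norms of $\psi$, $\psi^{-1}$ and $\log f$ are bounded independently of
$x_0$.
\end{lemma}

\begin{proof}
Start from Fermi coordinates, and let $h$ be the trace-free part of the matrix
$\log\psi^*g_0$. If $V$ is a tangent homogeneous polynomial field of degree
$i+1$, then $x\mapsto x-V(x)$ preserves $\Rn$ near $0$. Composing $\psi$ with
this map changes $h$ by $-\cL V+O(|x|^{i+1})$. We can thus arrange
$\cH_i\in\cN_i$ successively for $i=1,\dots,d$. Finally take
$f^{\frac4{n-2}}=(\det\psi^*g_0)^{-1/n}$, and extend $\log f$ by a cutoff. Each
step preserves uniform bounds.
\end{proof}

\begin{lemma}\label{lem:annulus}
Let $A_r=\{x\in\Rn:r<|x|<2r\}$. For $\cH=\sum\cH_i$ with $\cH_i\in\cN_i$, and any
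tangent $V\in H^1(A_r)$,
$$
\int_{A_r}|\cH-\cL V|^2dx\geq c(n)\sum_{i=1}^d|\cH_i|^2r^{2i+n}.
$$
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. By (F3), the tensors $\cL V$ with $V$ tangent form
a closed subspace of $L^2(A_1)$. It suffices to show that it meets the
finite-dimensional space $\bigoplus\cN_i$ only in $0$. If $\cH=\cL V$, then the
derivatives of $V$ of order $d+1$ lie in the kernel of $\cL$, so $V$ is a
polynomial. Its homogeneous parts are tangent, and the definition of $\cN_i$
gives $\cH_i=0$.
\end{proof}

For a smooth trace-free symmetric tensor $k$ and a smooth function $w$ on $B$,
set
$$
\cB(k,w)=\frac12\,\frac{d^2}{dt^2}\Big|_{t=0}\cF(e^{tk},1+tw).
$$
Let $\Pi$ be the orthogonal projection of $L^2(\pa B)$ onto the affine functions.

\begin{proposition}\label{prop:second}
We have $\cF(g_e)=0$ and $\cF'(g_e)=0$. For every $k$ as above there are a smooth
tangent field $V$ and a smooth function $w$ such that
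$$
\Pi w=0,\qquad\|w\|_{H^1(B)}\leq C\|k\|_{H^1(B)},\qquad
\cB(k,w)\leq-c\|k-\cL V\|^2_{H^1(B)},
$$
where $c$ and $C$ depend only on $n$.
\end{proposition}

\begin{proof}
Clearly $\cF(g_e)=0$. Write $\cF(g)=\cE(g)+\Psi(\mathrm{Area}_g(\pa B))$, where
$$
\cE(g)=\int_BR_g\,dv_g+2\int_{\pa B}(H_g-n+2)\,d\sigma_g,\qquad
\Psi(s)=2(n-2)s-Q_Bs^{\frac{n-2}{n-1}}.
$$
Then $\Psi'(\omega)=0$ and $\Psi''(\omega)\leq2/\omega$. Let $g^\top$ be the
boundary metric, $\mathrm{II}$ the second fundamental form, and
$S=\mathrm{II}-g^\top$. The first variation formula for the Einstein--Hilbert
action gives
\begin{equation}\label{eq:first}
\cE'(g)T=-\int_B\big\langle\mathrm{Ric}-\tfrac12Rg,T\big\rangle dv_g
-\int_{\pa B}\big\langle S-(\tr S)g^\top,T\big\rangle d\sigma_g.
\end{equation}
Since $\mathrm{Ric}$ and $S$ vanish for $g_e$, we get $\cF'(g_e)=0$.

\medskip\noindent\emph{Step 1: transverse directions.}
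We use an orthonormal frame $e_1,\dots,e_{n-1},N$ along $\pa B$. Suppose that
\begin{equation}\label{eq:gauge}
\tr T=0\ \text{ and }\ \dvg T=0\ \text{ in }B,\qquad T_{iN}=0\ \text{ on }\pa B.
\end{equation}
Differentiating the boundary condition gives
$\nabla_iT_{jN}=T_{NN}\delta_{ij}-T_{ij}$. Therefore
$\sum_i\nabla_NT_{ii}=-\nabla_NT_{NN}=\sum_i\nabla_iT_{iN}=nT_{NN}$. The
variations at $g_e$ in the direction $T$ are $\mathrm{Ric}'=-\frac12\Delta T$,
$R'=0$, and
$$
S'_{ij}=\tfrac12\big(\nabla_NT_{ij}-\nabla_iT_{jN}-\nabla_jT_{iN}
+T_{NN}\delta_{ij}\big)-T_{ij}
=\tfrac12\big(\nabla_NT_{ij}-T_{NN}\delta_{ij}\big).
$$
In particular $\tr S'=\frac12T_{NN}$. Differentiating \eqref{eq:first} and
integrating by parts, we find
\begin{align}
\cE''(T,T)&=\frac12\int_B\langle\Delta T,T\rangle
-\int_{\pa B}\Big(\frac12\sum_{i,j}T_{ij}\nabla_NT_{ij}+T_{NN}^2\Big)\notag\\
&=-\frac12\int_B|\nabla T|^2-\frac{n+2}2\int_{\pa B}T_{NN}^2\,.\label{eq:TT}
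\end{align}
The first variation of the area is $-\frac12\int_{\pa B}T_{NN}$, so $\Psi$
contributes at most $\frac12\int_{\pa B}T_{NN}^2$. No non-zero constant tensor
satisfies \eqref{eq:gauge}, so Poincar\'e's inequality applies and
$$
\cF''(T,T)\leq-\frac12\int_B|\nabla T|^2\leq-c\|T\|^2_{H^1(B)}.
$$

\medskip\noindent\emph{Step 2: general directions.}
By (F3), $\int_B|k-\cL V|^2$ has a minimizer among tangent $H^1$ fields. We take
it orthogonal to the tangent fields in the kernel of $\cL$. The problem is
coercive, so $V$ is smooth and $\|V\|_{H^2}\leq C\|k\|_{H^1}$. (Rotations of $B$
preserve tangency. Difference quotients along them control the tangential
derivatives, and the elliptic system $\dvg\cL V=\dvg k$ controls the others.) The
Euler--Lagrange equations say that $T=k-\cL V$ satisfies \eqref{eq:gauge}.

Put $w=\frac{n-2}{2n}\dvg V+c_0$. In coordinates $z$ centered at the center of
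$B$, the field $(1+|z|^2)b-2(b\cdot z)z$, $b\in\R^n$, is tangent, lies in the
kernel of $\cL$, and has divergence $-2n\,b\cdot z$. Adding such a field to $V$
and choosing the constant $c_0$, we obtain $\Pi w=0$ and
$\|w\|_{H^1}\leq C\|k\|_{H^1}$.

The curve of metrics $(1+tw)^{\frac4{n-2}}e^{tk}$ has initial velocity
$$
k+\tfrac4{n-2}\,w\,g_e=T+\mathrm{Lie}_Vg_e+\tfrac4{n-2}\,c_0\,g_e.
$$
Constant multiples of $g_e$, and its pullbacks by diffeomorphisms of $B$, are
critical points of $\cF$. Hence the last two terms are in the null space of the
Hessian, and $\cB(k,w)=\frac12\cF''(T,T)$.
\end{proof}

\subsection{The mass term}

Let $\psi,g,h$ be as in Lemma~\ref{lem:chart}, let $G$ be a positive smooth
function on $M\setminus\{x_0\}$, and let $\rho<\rho_0$. Consider the metrics
\begin{align*}
g_{\rm out}&=\big(\chi_\rho|x|^{2-n}+(1-\chi_\rho)G\big)^{\frac4{n-2}}g
&&\text{on }M\setminus\psi(B_\rho^+),\\
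g_{\rm mod}&=|x|^{-4}e^{\chi_\rho h}&&\text{on }\Rn\setminus B^+_\rho.
\end{align*}
For each of them form $\int R\,dv+2\int H\,d\sigma$, the second integral being
over the part of $\pa M$, or of $\pa\Rn$, in its domain. Let $\cI(\rho)$ be the
value for $g_{\rm out}$ minus the value for $g_{\rm mod}$.

\begin{lemma}\label{lem:mass}
Suppose that $\cH=0$. Then $x_0\in\cZ$. If $G$ is the Green function of $g$,
normalized by $G\sim|x|^{2-n}$, then $\lim_{\rho\to0}\cI(\rho)=-m(\bar g_{x_0})<0$.
\end{lemma}

\begin{proof}
Since $h=O(|x|^{d+1})$, we have $W=O(|x|^{d-1})$ and $\pi=O(|x|^d)$, so
$x_0\in\cZ$.

Write $G=\chi_{\rho_0}|x|^{2-n}+\beta$. Then
$$
-a_n\Delta_g\beta+R_g\beta=O(|x|^{d+1-n}),\qquad
a_n\pa_N\beta+2H_g\beta=O(|x|^{d+2-n}),
$$
with corresponding bounds for the derivatives of the right sides. As
$d+1>\frac{n-2}2$, these data are integrable to powers larger than
$\frac{2n}{n+2}$ and $q'$ respectively. Hence $\beta\in W^{1,s}(M)$ for some
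$s\in(2,n)$. Sobolev's inequality and rescaled Schauder estimates on half-annuli
give $\pa^j\beta=O(|x|^{\tau+2-n-j})$, where
$\tau=\min\{n-1-\frac ns,\,d+1\}>\frac{n-2}2$. So in the coordinates $y=x/|x|^2$
the metrics $\bar g_{x_0}$, $g_{\rm out}$ and $g_{\rm mod}$ have the decay
required in Definition~\ref{def:mass}, uniformly in $\rho$.

Outside $\{|x|<2\rho\}$ we have $g_{\rm out}=\bar g_{x_0}$ and
$g_{\rm mod}=|dy|^2$, and both have $R=0$ and $H=0$. Thus only the half-annulus
$A=\{\frac1{2\rho}\leq|y|\leq\frac1\rho\}$ contributes. Put
$k=g_{\rm out}-g_{\rm mod}$. Linearizing $R$ and $H$ at $|dy|^2$ and using the
divergence theorem, we get
\begin{align*}
\cI(\rho)&=\int_A\pa_a(k_{ab,b}-k_{bb,a})
+\int_{A\cap\pa\Rn}(2k_{ni,i}-k_{ii,n})+O(\rho^{2\tau+2-n})\\
&=\cM_{1/\rho}(k)-\cM_{1/(2\rho)}(k)+o(1).
\end{align*}
To first order, $k$ vanishes on the outer hemisphere and equals
$\bar g_{x_0}-|dy|^2$ on the inner one. The lemma follows.
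\end{proof}

\subsection{Defining the test function and estimating its deficit}

The inversion
$$
z=\Phi_\zeta(x)=2\e\,\frac{x-\zeta}{|x-\zeta|^2},\qquad\e=-\zeta_n>0,
$$
maps $\Rn$ onto $B\setminus\{0\}$, and
$\Phi_\zeta^*g_e=U_\zeta^{\frac4{n-2}}g_e$.

\begin{definition}
A \emph{concentrating sequence} consists of points $x_\nu\in\pa M$ and
$\zeta_\nu\in\R^n$ such that $\e_\nu=-(\zeta_\nu)_n>0$ tends to $0$ and
$|\zeta_\nu|\leq C\e_\nu$. We use the chart and the metric
$g_\nu=f_\nu^{\frac4{n-2}}g_0$ given by Lemma~\ref{lem:chart} at $x_\nu$, and
regard $\bar U_\nu=\chi_{\rho_0}U_{\zeta_\nu}$ as a function on $M$. To a
function $\phi$ on $M$ we associate the function
$\hat\phi=(\chi_{\rho_0}\phi/U_{\zeta_\nu})\circ\Phi_{\zeta_\nu}^{-1}$ on $B$.
\end{definition}

\begin{proposition}\label{prop:test}
Every concentrating sequence has a subsequence for which there are
$v_\nu\in C^\infty(M)$ and $\delta_\nu>0$ with
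$$
|v_\nu-\bar U_\nu|_q\to0,\qquad|\Pi\hat v_\nu-1|=o(\delta_\nu),\qquad
\cF(g_\nu,v_\nu)\leq-c\,\delta_\nu^2.
$$
\end{proposition}

\begin{proof}
We may assume that $x_\nu\to x_*$, and that the charts and metrics converge
smoothly. Their limits have the properties of Lemma~\ref{lem:chart} at $x_*$,
with a polynomial $\cH_*$. If $\cH_*=0$, let $G$ be the Green function of
Lemma~\ref{lem:mass} at $x_*$. Otherwise let $G=1$. The quantity $\cI(\rho)$
refers to these limit data.

We drop the index $\nu$ and set
$$
\Lambda=\e^{n-2}\sum_{i=1}^d|\cH_i|^2\int_\e^1s^{2i+1-n}ds,\qquad
\delta^2=\Lambda+\e^{n-2}.
$$
Then $\delta\to0$. Since $2i+1-n\leq-1$,
\begin{equation}\label{eq:log}
\e^{n-2}\sum_i|\cH_i|^2\leq\Lambda/|\log\e|=o(\delta^2).
\end{equation}
Fix a small $\rho$, to be chosen at the end. Constants $c,C$ will not depend on
$\rho$, and $o(\cdot)$ refers to $\nu\to\infty$ with $\rho$ fixed. We write $\cR$
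for any quantity with $|\cR|\leq C\delta^2/|\log\rho|+o(\delta^2)$.

\medskip\noindent\emph{Step 1: transfer to the ball.}
The map $\Phi_\zeta$ carries $U_\zeta^{\frac4{n-2}}e^{\chi_\rho h}$ to a smooth
metric $e^k$ on $B$. Here $k$ is the conjugate of $\chi_\rho h$ by the reflection
$\mathrm{Id}-2\,z\otimes z/|z|^2$, so it is trace-free. The quantity
$s=|x-\zeta|=2\e/|z|$ is comparable to $\e+|x|$. By the chain rule, for $j\leq2$,
\begin{equation}\label{eq:mu}
|\pa_z^jk|\leq C|z|^{-j}\mu,\qquad\text{where}\quad
\mu=\Big(\sum_i|\cH_i|s^i+s^{d+1}\Big)1_{\{|x|\leq2\rho\}}\leq C\rho.
\end{equation}
We use Hardy's inequality in the form
$$
[\phi]^2:=\int_B\frac{|\phi|^2}{|z|^2}+\int_{\pa B}\frac{|\phi|^2}{|z|}
\leq C\|\phi\|^2_{H^1(B)}.
$$
(For the boundary term, apply the $W^{1,1}$ trace inequality to $|\phi|^2/|z|$.)
In the variable $x$, the two weighted measures are $(2\e)^{n-2}s^{2-2n}dx$ on
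$\Rn$ and $(2\e)^{n-2}s^{3-2n}dx$ on $\pa\Rn$. On functions of $s$, both are at
most $C\e^{n-2}s^{1-n}ds$. Since $2d+3-n\geq0$, this and \eqref{eq:log} give
\begin{equation}\label{eq:size}
\|k\|_{H^1(B)}\leq C[\mu]\leq C\delta,\qquad
[\mu1_{\{|x|\geq\rho^2\}}]^2\leq C\rho\,\delta^2+o(\delta^2).
\end{equation}

\medskip\noindent\emph{Step 2: the quadratic term.}
Take $V$ and $w$ from Proposition~\ref{prop:second}, so that
$\|w\|_{H^1}\leq C\delta$. Viewed as a field of endomorphisms, $\cL V$ is natural
under conformal maps. Hence, with the tangent field $\tilde V=\Phi_\zeta^*V$,
$$
\|k-\cL V\|_{H^1}^2\geq c\,[k-\cL V]^2\geq
c\,\e^{n-2}\int_{\{\e\leq|x|\leq\rho\}}|h-\cL\tilde V|^2\,|x|^{2-2n}dx.
$$
We have $|h-\cL\tilde V|^2\geq\frac12|\cH-\cL\tilde V|^2-C|x|^{2d+2}$. Applying
Lemma~\ref{lem:annulus} with $r=\e,2\e,4\e,\dots$, we bound the right side from
below by
$$
c\,\e^{n-2}\sum_i|\cH_i|^2\int_\e^{\rho/2}s^{2i+1-n}ds-C\rho\,\e^{n-2}.
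$$
By \eqref{eq:log} this equals $c\Lambda+\cR$. Therefore
\begin{equation}\label{eq:gain}
\cB(k,w)\leq-c\Lambda+\cR.
\end{equation}

\medskip\noindent\emph{Step 3: the remainder and the cutoff.}
The metrics $e^{tk}$, $0\leq t\leq1$, have the Euclidean volume form. By
\eqref{eq:mu}, for $j=1,2,3$, the $j$-th derivative in $t$ is
$O(\mu^j|z|^{-2})$ for the scalar curvature, $O(\mu^j|z|^{-1})$ for the mean
curvature, and $O(\mu^j)$ for the inverse metric and the area element. Moreover,
$|1+\phi|^q$ differs from its quadratic Taylor polynomial by
$O(|\phi|^{\min\{3,q\}}+|\phi|^q)$. Since $\cF(g_e)=0$ and $\cF'(g_e)=0$, we
obtain, whenever $\|\phi\|_{H^1}\leq C\delta$,
\begin{equation}\label{eq:taylor}
|\cF(e^k,1+\phi)-\cB(k,\phi)|
\leq C(\sup\mu)\big([\mu]^2+\|\phi\|_{H^1}^2\big)+C\delta^{\min\{3,q\}}=\cR.
\end{equation}
The same expansion shows that
$$
\cB(k,\phi)=\cB(k,0)+a_n\int_B|d\phi|^2+\cB_1(\phi)+\cB_2(\phi),
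$$
where $\cB_2$ is a fixed bounded quadratic form on $L^2(\pa B)$, and $\cB_1$ is
linear with
$|\cB_1(\phi)|\leq C[\mu1_{\{\phi\neq0\}}][\phi]+C\delta\|\phi\|_{L^2(\pa B)}$.

Let $\eta=\chi(3-\log|x|/\log\rho)$. It equals $1$ for $|x|\leq\rho^2$ and $0$
for $|x|\geq\rho$, and $|\pa_z\eta|\leq C/(|z||\log\rho|)$. By Hardy's
inequality, $\int_B|d(\eta w)|^2\leq\int_B|dw|^2+\cR$. The support of $1-\eta$
shrinks to $z=0$ as $\nu\to\infty$, and $q>2$, so H\"older's inequality gives
\begin{equation}\label{eq:tail}
\|(1-\eta)w\|_{L^2(\pa B)}=o(\delta).
\end{equation}
With \eqref{eq:size}, these facts yield $\cB(k,\eta w)\leq\cB(k,w)+\cR$. Hence,
by \eqref{eq:gain} and \eqref{eq:taylor},
\begin{equation}\label{eq:model}
\cF(e^k,1+\eta w)\leq-c\Lambda+\cR.
\end{equation}

\medskip\noindent\emph{Step 4: gluing.}
Define
$$
v=\chi_\rho\,U_\zeta\,(1+\eta\,w\circ\Phi_\zeta)
+(1-\chi_\rho)(2\e)^{\frac{n-2}2}G.
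$$
On $\{|x|\leq\rho\}$ we have $\hat v=1+\eta w$. The remaining part of $\pa B$ has
area $o(\e^{n-2})$, and $\hat v$ is bounded there for fixed $\rho$. The integral
of $|v|^q$ over the remaining part of $\pa M$ is also $o(\e^{n-2})$. Together
with $\Pi w=0$ and \eqref{eq:tail}, this proves the first two assertions.

Write $\langle v,v\rangle_g$ as the integral of the densities
$$
v(-a_n\Delta_gv+R_gv)\,dv_g\qquad\text{and}\qquad
v(a_n\pa_Nv+2H_gv)\,d\sigma_g,
$$
which are conformally invariant. On $\{|x|\leq\rho\}$ they coincide with those of
the pair $(e^k,1+\eta w)$. Outside this set, the densities of the two pairs are
$R\,dv$ and $2H\,d\sigma$ for the metrics $v^{\frac4{n-2}}g$ and
$U_\zeta^{\frac4{n-2}}e^{\chi_\rho h}$. After division by $(2\e)^2$, these
metrics converge smoothly on compact sets to $g_{\rm out}$ and $g_{\rm mod}$. The
region $|x|\geq2\rho$ of $B$ has $R=0$ and $H=n-1$, so it contributes
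$o(\e^{n-2})$. Consequently
$$
\cF(g,v)=\cF(e^k,1+\eta w)+(2\e)^{n-2}\big(\cI(\rho)+o(1)\big)
\leq-c\Lambda+(2\e)^{n-2}\cI(\rho)+\cR,
$$
by \eqref{eq:model}. If $\cH_*\neq0$, then $\e^{n-2}=o(\Lambda)$ by
\eqref{eq:log}. If $\cH_*=0$, then $\cI(\rho)\leq-c$ for all small $\rho$, by
Lemma~\ref{lem:mass}. In both cases $\cF(g,v)\leq-c\delta^2+\cR$, and it remains
to choose $\rho$ small.
\end{proof}

%=====================================================================
\section{Blow-up analysis}\label{sec:blowup}

Let $J(u)=\frac12\|u\|^2-\frac1q|u|_q^q$. For harmonic $u\geq0$ we measure the
error in the equation $Pu=u^p$ in two ways:
$$
E(u)=|Pu-u^p|_{q'},\qquad
D(u)=\int_{\pa M}\Big(|Pu-u^p|^{q'}+u\,|Pu-u^p|\Big).
$$
When $\|u\|$ and $E(u)$ are bounded,
\begin{equation}\label{eq:ED}
E(u)^2\leq D(u)^{1+\frac1{n-1}},\qquad D(u)\leq CE(u).
\end{equation}

\begin{definition}
A \emph{potential} is a function $Kf$ with $0\leq f\in L^{q'}(\pa M)$. A
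\emph{Palais--Smale sequence at level $\ell$} is a sequence of potentials
$u_\nu$, bounded in $H^1(M)$, with $E(u_\nu)\to0$ and $J(u_\nu)\to\ell$.
\end{definition}

For such a sequence $\|u_\nu\|^2-|u_\nu|_q^q\to0$, so both terms tend to
$2(n-1)\ell$. The inequality $\|u\|^2\geq Q(M,\pa M)|u|_q^2$ then gives a gap:
\begin{equation}\label{eq:gap}
\lim\|u_\nu\|^2=2(n-1)\ell\quad\text{is either $0$ or at least }
4\sigma_0^2:=Q(M,\pa M)^{n-1}.
\end{equation}
This section is devoted to the following inequality.

\begin{proposition}\label{prop:loj}
For every Palais--Smale sequence at a level $\ell>0$ there are $C,\gamma>0$ such
that, along a subsequence,
$$
J(u_\nu)\leq\ell+C\,D(u_\nu)^{1+\gamma}.
$$
\end{proposition}

\subsection{Cutting a potential in two}

Let $u=Kf\neq0$ be a potential. A measurable set $\Omega\subset\pa M$ cuts it
into the potentials $u_1=K(1_\Omega f)$ and $u_2=K(1_{\Omega^c}f)$. Their
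interaction is
$$
I=\langle u_1,u_2\rangle=\int_\Omega fu_2=\int_{\Omega^c}fu_1\geq0.
$$
We compare this cut with the one defined by
$\tilde\Omega=\{u_1>u_2\}\cap\pa M$, whose pieces and interaction we denote by
$\tilde u_1$, $\tilde u_2$ and $\tilde I$.

\begin{lemma}\label{lem:cut}
With constants depending only on $(M,g_0)$, we have:
\begin{itemize}
\item[(a)] $D(u_1)+D(u_2)\leq C\big(D(u)+I\big)$;
\item[(b)] $\|\tilde u_1-u_1\|^2=\|\tilde u_2-u_2\|^2\leq I$;
\item[(c)] if $\tilde I\geq I/2$, then
$J(u)\leq J(u_1)+J(u_2)-\frac18I+CI^{q/2}+CE(u)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\theta=u_2/u$ on $\Omega$ and $\theta=u_1/u$ on $\Omega^c$. Then
$0\leq\theta\leq1$ and $\int_{\pa M}\theta uf=2I$, so
$\int_{\pa M}\theta u^q\leq2I+D(u)$. On $\Omega$ we have $Pu_1=f$ and
$u_1=(1-\theta)u$. On $\Omega^c$ we have $Pu_1=0$ and $u_1=\theta u$. In both
cases
$$
|Pu_1-u_1^p|\leq|f-u^p|+p\,\theta u^p.
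$$
Both $(\theta u^p)^{q'}$ and $u_1\theta u^p$ are at most $\theta u^q$. This gives
the bound for $D(u_1)$, and $D(u_2)$ is treated in the same way.

(b) Let $v=\min\{u_1,u_2\}\in H^1(M)$. The functions $u_1-v$ and $u_2-v$ are the
positive and negative parts of $u_1-u_2$, so they are orthogonal. Expanding their
product gives
\begin{equation}\label{eq:min}
I+\|v\|^2=\langle u,v\rangle=\int_{\pa M}fv
\leq\int_\Omega fu_2+\int_{\Omega^c}fu_1=2I.
\end{equation}
By the choice of $\tilde\Omega$,
$\int_{\pa M}fv=\langle\tilde u_1,u_2\rangle+\langle\tilde u_2,u_1\rangle$. Since
$u_1-\tilde u_1=\tilde u_2-u_2$, it follows that
\begin{equation}\label{eq:recut}
\|u_1-\tilde u_1\|^2=\langle u_1-\tilde u_1,\tilde u_2-u_2\rangle
=\int_{\pa M}fv-I-\tilde I=\|v\|^2-\tilde I.
\end{equation}
This proves (b), because $\|v\|^2\leq I$ by \eqref{eq:min}.

(c) By \eqref{eq:recut}, $\|v\|^2\geq\tilde I\geq I/2$. Also
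$|v|_q\leq C\sqrt I$. So \eqref{eq:min} gives
$$
\int_{\pa M}u^pv\geq\int_{\pa M}fv-E(u)|v|_q\geq\tfrac32I-CE(u)\sqrt I.
$$
For $0\leq t\leq\frac12$ we have
$\frac1q\big(1-(1-t)^q-t^q\big)\geq\frac56t-Ct^q$, since the left side is
$t+o(t)$ near $0$. Taking $t=v/u$, we obtain
\begin{align*}
J(u)-J(u_1)-J(u_2)&=I-\frac1q\int_{\pa M}\big(u^q-u_1^q-u_2^q\big)\\
&\leq I-\frac56\int_{\pa M}u^pv+C|v|_q^q
\leq-\frac14I+CE(u)\sqrt I+CI^{q/2}.
\end{align*}
Young's inequality completes the proof.
\end{proof}

Call a cut \emph{admissible} if $\|u_1\|\geq\sigma_0$ and $\|u_2\|\geq\sigma_0$.
Let $I_*(u)$ be the infimum of $I$ over admissible cuts, with $I_*(u)=\infty$ if
there are none. Then $I_*(u)>0$. Indeed, \eqref{eq:K} gives
$I\geq c\,|1_\Omega f|_1|1_{\Omega^c}f|_1$. If one of these two factors tended to
zero along a sequence of cuts, the corresponding density would tend to zero in
$L^{q'}$ by dominated convergence, and the cuts would not remain admissible.

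\begin{lemma}\label{lem:one}
Let $u_\nu$ be a Palais--Smale sequence at a level $\ell>0$, with
$\liminf I_*(u_\nu)>0$. Along a subsequence, one of the following holds:
\begin{itemize}
\item[(i)] $u_\nu\to u_\infty$ in $H^1(M)$, where $u_\infty>0$ is smooth and
$Pu_\infty=u_\infty^p$;
\item[(ii)] $\|u_\nu-\kappa\bar U_\nu\|\to0$ for some concentrating sequence.
\end{itemize}
\end{lemma}

\begin{proof}
We pass to subsequences freely. We shall find functions $\varphi_\nu$, equal to
$u_\infty$ or to $\kappa\bar U_\nu$, such that, with
$\Omega_\nu=\{u_\nu\leq2\varphi_\nu\}\cap\pa M$,
\begin{equation}\label{eq:profile}
|1_{\Omega_\nu}u_\nu^p-\varphi_\nu^p|_{q'}\to0,\qquad
\|K(\varphi_\nu^p)-\varphi_\nu\|\to0,\qquad
\int_{\pa M}\varphi_\nu^p(u_\nu-\varphi_\nu)\to0.
\end{equation}
This suffices. For the cut defined by $\Omega_\nu$, \eqref{eq:profile} gives
$\|u_{1,\nu}-\varphi_\nu\|\to0$ and $I\to0$. By Lemma~\ref{lem:cut}(a), both
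pieces are Palais--Smale sequences. The first does not tend to zero, and the cut
is not admissible for large $\nu$. So $u_{2,\nu}\to0$ by \eqref{eq:gap}.

Let $u_\nu\to u_\infty$ weakly in $H^1(M)$ and almost everywhere on $\pa M$. Then
$u_\infty=K(u_\infty^p)$. If $u_\infty\not\equiv0$, it is positive by
\eqref{eq:K} and smooth by (F2). In this case $\varphi_\nu=u_\infty$ satisfies
\eqref{eq:profile}, the first limit following from dominated convergence.

Suppose that $u_\infty\equiv0$. Let
$\eta_{x,\lambda}=(1-d_{g_0}(x,\cdot)/\lambda)_+$ and fix a small $\theta>0$. By
continuity there are $\lambda_\nu>0$ and $x_\nu\in\pa M$ such that
$\eta=\eta_{x_\nu,\lambda_\nu}$ satisfies
$$
|\eta u_\nu|_q=\max_{x\in\pa M}|\eta_{x,\lambda_\nu}u_\nu|_q=\theta.
$$
A covering by balls of radius $\lambda_\nu/2$ shows that
$|1_{\{\eta>0\}}u_\nu|_q\leq C\theta$. Hence
\begin{align*}
Q(M,\pa M)\,\theta^2\leq\|\eta u_\nu\|^2
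&=\int_{\pa M}\eta^2u_\nu Pu_\nu+a_n\int_Mu_\nu^2|d\eta|^2\\
&\leq C\theta^q+o(1)+a_n\lambda_\nu^{-2}\int_{\{\eta>0\}}u_\nu^2\,dv_{g_0}.
\end{align*}
As $q>2$ and $\theta$ is small, the last term stays away from zero. Since
$u_\nu\to0$ in $L^2(M)$, we get $\lambda_\nu\to0$. In the charts of
Lemma~\ref{lem:chart} at $x_\nu$, the functions
$\lambda_\nu^{\frac{n-2}2}u_\nu(\lambda_\nu x)$ converge weakly in
$H^1_{\rm loc}(\Rn)$, and almost everywhere on $\pa\Rn$, to a solution of the
half-space problem in (F2). By Rellich's theorem and the last display, the limit
is not zero. So it equals $\kappa U_\zeta$ for some $\zeta$.

Take $\zeta_\nu=\lambda_\nu\zeta$ and $\varphi_\nu=\kappa\bar U_\nu$. After
rescaling, $\varphi_\nu$ becomes $\chi_{\rho_0/\lambda_\nu}\kappa U_\zeta$, and
the metrics are uniformly equivalent to $g_e$ and converge locally to it. The
three limits in \eqref{eq:profile} now follow, respectively, from dominated
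convergence, the equation for $\kappa U_\zeta$, and weak convergence.
\end{proof}

\subsection{The case of a single bubble}

\begin{proposition}\label{prop:bubble}
In case (ii) of Lemma~\ref{lem:one}, $J(u_\nu)\leq\ell+CE(u_\nu)^2$ along a
subsequence.
\end{proposition}

\begin{proof}
Here $2(n-1)\ell=\kappa^q\omega=Q_B^{n-1}$, so $\cF(g_0,u_\nu)\to0$. Since
$$
J(u)\leq\max_{t>0}J(tu)
=\frac1{2(n-1)}\Big(Q_B+\frac{\cF(g_0,u)}{|u|_q^2}\Big)^{n-1},
$$
it suffices to prove that $\cF(g_0,u_\nu)\leq CE_\nu^2$, where $E_\nu=E(u_\nu)$.

We replace $(g_0,u_\nu)$ by $(g_\nu,u_\nu/f_\nu)$, and in this proof all norms
and $\cF=\cF(g_\nu,\cdot)$ refer to $g_\nu$. The norms, the deficit and $E_\nu$
are unchanged. Property (ii) persists because $f_\nu(x_\nu)=1$. The first two
steps below are standard; compare \cite{bianchi-egnell}.

\medskip\noindent\emph{Step 1: centering.}
Minimize $\int_{\Rn}|d(\chi_{\rho_0}u_\nu-\alpha U_\zeta)|^2$ over
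$(\alpha,\zeta)$. The value at $(\kappa,\zeta_\nu)$ tends to zero, and $U_\zeta$
becomes orthogonal to $U_{\zeta_\nu}$ as $\zeta/\e_\nu$ leaves the compact
subsets of the open lower half-space. So for large $\nu$ the minimum is attained,
with $\alpha\to\kappa$ and $|\zeta-\zeta_\nu|=o(\e_\nu)$. We rename this point
$\zeta_\nu$ and put $u=u_\nu/\alpha$. Then $\|u-\bar U_\nu\|\to0$.

In the Dirichlet product, $\chi_{\rho_0}u-U_\zeta$ is orthogonal to $U_\zeta$ and
to its derivatives in $\zeta$. These span the functions
$U_\zeta\cdot(l\circ\Phi_\zeta)$ with $l$ affine. By conformal invariance,
\begin{equation}\label{eq:isom}
a_n\int_{\Rn}\big|d\big(U_\zeta\cdot(\phi\circ\Phi_\zeta)\big)\big|^2
=a_n\int_B|d\phi|^2+2(n-1)\int_{\pa B}\phi^2
\end{equation}
for $\phi\in H^1(B)$. Spherical harmonics of degree $j$ are eigenfunctions of the
Dirichlet-to-Neumann map of $B$, with eigenvalue $j$. The orthogonality therefore
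says that $\Pi\hat u=1$.

\medskip\noindent\emph{Step 2: coercivity.}
We claim that, for large $\nu$ and all $\phi\in H^1(M)$,
\begin{equation}\label{eq:coercive}
\|\phi\|^2-2(n-1)p\int_{\pa M}\bar U_\nu^{p-1}\phi^2
\geq c\|\phi\|^2-C|\Pi\hat\phi|^2.
\end{equation}
Otherwise, along a subsequence, there are $\phi_\nu$ with $\|\phi_\nu\|=1$,
$\Pi\hat\phi_\nu\to0$ and $2(n-1)p\int\bar U_\nu^{p-1}\phi_\nu^2\geq1-o(1)$. By
\eqref{eq:isom} we may assume that $\hat\phi_\nu$ converges weakly in $H^1(B)$,
hence strongly in $L^2(\pa B)$, to some $\phi_*$ with $\Pi\phi_*=0$. By
H\"older's inequality, the region $|x|\geq R\e_\nu$ contributes uniformly little
to $\int\bar U_\nu^{p-1}\phi_\nu^2$ when $R$ is large, so this integral tends to
$\int_{\pa B}\phi_*^2$. Lower semicontinuity of the Dirichlet integrals of the
rescaled functions, together with \eqref{eq:isom}, now gives
$$
a_n\int_B|d\phi_*|^2+2(n-1)\int_{\pa B}\phi_*^2\leq1
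\leq2(n-1)p\int_{\pa B}\phi_*^2.
$$
This is impossible, because $2(n-1)p=a_n+2(n-1)$, while $\Pi\phi_*=0$ implies
$\int_B|d\phi_*|^2\geq2\int_{\pa B}\phi_*^2$.

\medskip\noindent\emph{Step 3: comparison with the test function.}
Take $v_\nu,\delta_\nu$ from Proposition~\ref{prop:test}, and let $\phi=v_\nu-u$.
Then $|\Pi\hat\phi|=o(\delta_\nu)$. At any point $y$ of the segment from $u$ to
$v_\nu$, dropping a non-negative term,
$$
\tfrac12\cF''(y)(\phi,\phi)\geq
\|\phi\|^2-p\,Q_B|y|_q^{2-q}\int_{\pa M}|y|^{p-1}\phi^2.
$$
Uniformly on the segment, $|y-\bar U_\nu|_q\to0$ and $Q_B|y|_q^{2-q}\to2(n-1)$.
So \eqref{eq:coercive} and Taylor's formula give
$$
-c\,\delta_\nu^2\geq\cF(v_\nu)
\geq\cF(u)+\cF'(u)\phi+c\|\phi\|^2-o(\delta_\nu^2).
$$
Hence $\cF(u)\leq C\|\cF'(u)\|^2$ for large $\nu$.

Finally, for every $\xi\in H^1(M)$,
$$
\tfrac12\cF'(u)\xi=\lambda\int_{\pa M}u^p\xi+O(E_\nu\|\xi\|),\qquad
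\lambda=\alpha^{p-1}-Q_B|u|_q^{2-q}.
$$
For $\xi=u$ the left side is $\cF(u)$, so $|\lambda|\leq C(E_\nu+|\cF(u)|)$. Thus
$\cF(u)\leq CE_\nu^2+C\cF(u)^2$. Since $\cF(u)\to0$, we conclude that
$\cF(u)\leq CE_\nu^2$.
\end{proof}

\subsection{The case of a convergent sequence}

\begin{proposition}\label{prop:compact}
In case (i) of Lemma~\ref{lem:one}, there is $\gamma>0$ such that
$J(u_\nu)\leq\ell+CD(u_\nu)^{1+\gamma}$ for large $\nu$.
\end{proposition}

\begin{proof}
We use L.~Simon's reduction \cite{simon}, keeping track of the $L^1$ norm of the
error. Let $\Gamma$ be the $L^2(\pa M)$-orthogonal projection onto the
finite-dimensional kernel $X$ of $P-pu_\infty^{p-1}$, and set
$$
\cG(u)=Pu-|u|^{p-1}u+\Gamma(u-u_\infty).
$$
Near $u_\infty$ this map is analytic from $C^{2,1/2}(\pa M)$ to
$C^{1,1/2}(\pa M)$, and $C^1$ from $H^{1/2}(\pa M)$ to $H^{-1/2}(\pa M)$. In both
settings $\cG'(u_\infty)$ is an isomorphism. So $u_z=\cG^{-1}(z)$ and
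$j(z)=J(u_z)$ are analytic in small $z\in X$, with $j(0)=\ell$ and
$\nabla j(0)=0$.

Let $u=u_\nu$, $z=\Gamma(u-u_\infty)$ and $\phi=u-u_z$. Then
$$
\cG(u)-\cG(u_z)=Pu-u^p,\qquad Pu_z-u_z^p=\Gamma\phi.
$$
The first identity gives $\|\phi\|\leq CE(u)$, and so $|J(u)-j(z)|\leq CE(u)^2$
by Taylor's formula at $u$. The second gives $|\nabla j(z)|\leq C|\Gamma\phi|_2$.

To estimate $\Gamma\phi$, rewrite the first identity as
$$
\cG'(u_z)\phi=(Pu-u^p)+\big(u^p-u_z^p-pu_z^{p-1}\phi\big).
$$
By \eqref{eq:K} we have $u\geq c|Pu|_1\geq c$, so $|Pu-u^p|_1\leq CD(u)$. Since
$c\leq u_z\leq C$, the last term is $O(\phi^2+|\phi|^q)$, and its $L^1$ norm is
at most $CE(u)^2\leq CD(u)$. Integrate the equation against
$\cG'(u_z)^{-1}\xi$, for $\xi$ in a basis of $X$. These functions are uniformly
bounded and $\cG'(u_z)$ is symmetric, so $|\Gamma\phi|_2\leq CD(u)$. By (F4),
$$
J(u)\leq j(z)+CE(u)^2\leq\ell+CD(u)^{1+\gamma}+CE(u)^2.
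$$
We conclude by \eqref{eq:ED}, decreasing $\gamma$ if necessary.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition~\ref{prop:loj}]
By \eqref{eq:gap}, every positive level is at least $\ell_0=2\sigma_0^2/(n-1)$.
We argue by induction on the integer part of $\ell/\ell_0$; there is nothing to
prove when it is $0$. If $\liminf I_*(u_\nu)>0$, the result follows from
Lemma~\ref{lem:one}, Propositions~\ref{prop:bubble} and~\ref{prop:compact}, and
\eqref{eq:ED}.

Otherwise we may assume that $I_*(u_\nu)\to0$. Choose admissible cuts with
interactions $I_\nu\leq2I_*(u_\nu)$. We have
$\|u_\nu\|^2=\|u_{1,\nu}\|^2+\|u_{2,\nu}\|^2+2I_\nu$. By Lemma~\ref{lem:cut}(a),
along a subsequence the pieces are Palais--Smale sequences at positive levels
$\ell_1,\ell_2$, with $\ell_1+\ell_2=\ell$. Each level is at most $\ell-\ell_0$,
so the induction hypothesis applies to both pieces. We may use a common exponent
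$\gamma\leq\frac1{n-1}$.

By \eqref{eq:gap}, the norms of the pieces have limits at least $2\sigma_0$. By
Lemma~\ref{lem:cut}(b), the cut defined by $\tilde\Omega_\nu$ is then admissible
for large $\nu$. Thus $\tilde I_\nu\geq I_*(u_\nu)\geq I_\nu/2$, and parts (c)
and (a) of the lemma give
$$
J(u_\nu)\leq\ell_1+\ell_2+C\big(D(u_\nu)+I_\nu\big)^{1+\gamma}
-\tfrac18I_\nu+CI_\nu^{q/2}+CE(u_\nu)^2.
$$
Since $I_\nu\to0$, the term $-\frac18I_\nu$ absorbs the higher powers of $I_\nu$.
The result follows from \eqref{eq:ED}.
\end{proof}

%=====================================================================
\section{Proof of the main theorem}\label{sec:main}

We return to the solution $u(t)$ of Section~\ref{sec:prelim}. The first step
follows \cite{brendle05}.

\begin{proposition}\label{prop:length}
We have $\int_0^\infty\Theta\,dt<\infty$, and $u(t)$ converges in $L^q(\pa M)$ as
$t\to\infty$.
\end{proposition}

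\begin{proof}
We claim that there is $\gamma>0$ such that
\begin{equation}\label{eq:lojflow}
r(t)-r_\infty\leq\Theta(t)^{1+\gamma}\qquad\text{for all large }t.
\end{equation}
If not, there are $t_\nu\to\infty$ such that $r_\nu=r(t_\nu)$ and
$\Theta_\nu=\Theta(t_\nu)$ satisfy $r_\nu-r_\infty>\Theta_\nu^{1+1/\nu}$. In
particular $\Theta_\nu\to0$. For $w_\nu=r_\nu^{\frac{n-2}2}u(t_\nu)$ we have
$$
J(w_\nu)=\frac{r_\nu^{n-1}}{2(n-1)},\qquad
E(w_\nu)=2r_\nu^{\frac{n-2}2}
\Big(\int_{\pa M}|H-\Hbar|^{q'}d\sigma_{g(t_\nu)}\Big)^{\frac1{q'}}
\leq C\Theta_\nu.
$$
The potentials $u_\nu=K(w_\nu^p)$ satisfy $\|u_\nu-w_\nu\|\leq C\Theta_\nu$.
Hence $E(u_\nu)=|w_\nu^p-u_\nu^p|_{q'}\leq C\Theta_\nu$ and
$|J(u_\nu)-J(w_\nu)|\leq C\Theta_\nu^2$. They form a Palais--Smale sequence at
the level $r_\infty^{n-1}/(2(n-1))$. By Proposition~\ref{prop:loj} and
\eqref{eq:ED}, along a subsequence
$$
\Theta_\nu^{1+1/\nu}<r_\nu-r_\infty\leq C\Theta_\nu^{1+\gamma}
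$$
for some fixed $\gamma>0$. This is impossible since $\Theta_\nu\to0$, and
\eqref{eq:lojflow} is proved.

If $r(t)=r_\infty$ at some time, then $\Theta$ vanishes afterwards. Otherwise
\eqref{eq:u} and \eqref{eq:lojflow} give
$-\frac d{dt}(r-r_\infty)^{\frac\gamma{1+\gamma}}\geq c\,\Theta$ for large $t$.
In both cases $\Theta$ is integrable. Since
$|\pa_t(u^{q/2})|_2=\frac{n-1}2\Theta$, the function $u^{q/2}$ converges in
$L^2(\pa M)$, and so $u$ converges in $L^q(\pa M)$.
\end{proof}

\begin{proposition}\label{prop:bound}
The function $u$ is bounded on $\pa M\times[0,\infty)$.
\end{proposition}

\begin{proof}
Let $s=(n-1)p$, $Y=\int_{\pa M}u^{p+s}=|u^p|_n^n$, and $\phi=u^{\frac{s+1}2}$. By
\eqref{eq:u},
$$
\frac4{n^2}\,Y'=rY-\langle u,u^s\rangle
\leq r(0)Y-\frac{4s}{(s+1)^2}\|\phi\|^2\leq r(0)Y-c|\phi|_q^2.
$$
For every $L>0$, H\"older's inequality gives
$Y\leq CL^{p+s}+|1_{\{u>L\}}u|_q^{p-1}|\phi|_q^2$. By
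Proposition~\ref{prop:length}, the trajectory is precompact in $L^q(\pa M)$. So
the coefficient of $|\phi|_q^2$ tends to zero as $L\to\infty$, uniformly in $t$.
Taking $L$ large we obtain $Y'\leq C-Y$, and $Y$ is bounded.

We finish with a device from the theory of nonlinear diffusion; see
\cite{bonforte-vazquez}. Integrate \eqref{eq:u} in time, and use $\pa_tu\leq Cu$
and \eqref{eq:K}:
\begin{align*}
c\,u(t+1)\leq\int_t^{t+1}u\,dt'
&=K\Big(\frac4n\big(u(t)^p-u(t+1)^p\big)+\int_t^{t+1}ru^p\,dt'\Big)\\
&\leq C\sup Y^{1/n}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:long} and~\ref{prop:bound}, the flow exists for all
time, $u\geq c$, and $u(t)$ is bounded in every $C^k(M)$. It is harmonic and
converges in $L^q(\pa M)$, so it converges smoothly to a positive harmonic
function. The limit metric is therefore scalar-flat. Its boundary has constant
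mean curvature because $\Theta$ is integrable.
\end{proof}

%=====================================================================
\end{document}
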